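# A short proof that planar graphs have canonical embeddings with O(log n) flips per edge update

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holm and Rotenberg showed that every labelled planar graph can be assigned an embedding that changes by only $O(\log n)$ flips when an edge is inserted or deleted. We give a short proof of the full theorem. The embedding is defined by recursion, and the analysis uses only the classical decompositions of a graph into 2- and 3-connected components and Whitney's uniqueness theorem.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. Vertices and edges have distinct labels from totally ordered sets. An *embedding* is a planar rotation system.

Let $F$ be a set of edges in one component that meets the remaining edges in at most two vertices, and is consecutive in the rotation at each of them. A *flip* reflects $F$ in place, or slides it to another position around these vertices, so that the result is again an embedding. These are the articulation and separation flips of [1, 2]. As in [1, §6.4], mirroring a whole component counts as one flip.

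**Theorem** (Holm and Rotenberg [1, Theorem 1]). *Every planar graph $G$ can be assigned an embedding $\operatorname{can}(G)$ with the following property. If $G$ has $n$ vertices and $e$ is any edge of $G$, then $O(\log n)$ flips turn $\operatorname{can}(G)-e$ into $\operatorname{can}(G-e)$.*

**Previous work.** The bound is optimal [1, Theorem 2]. The only earlier proof I know is the original one, which occupies Sections 3–7 of [1]. The sequel [2] redefines the related class of "good" embeddings and uses it for amortized bounds. Christiansen and Rotenberg [3] improve the triconnectivity data structure of [1]. The data structures of [1] are separate results and are not treated here.

**What is new.** The contribution is the proof. The original follows pre-split block trees and SPQR trees through dynamic-tree operations, restoring invariants and counting flips after each operation. Two devices replace this machinery.

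1. We mark one side of every edge and keep the marks throughout. Gluing then never increases flip distance (Lemma 1).
2. We embed each two-terminal subgraph by a rule that ignores its surroundings. Descending a whole heavy path then costs $O(1)$ flips (Lemma 4), and there are no invariants to restore.

Several ideas come from [1]: weighted heavy paths (after Sleator and Tarjan [8]), shortening cycles and bonds along a path, aligning faces along it, and orienting subgraphs by comparing nearby labels.

**Classical tools.** A *bond* consists of two vertices joined by at least two edges. It counts as 2-connected. Besides the block decomposition, we use two facts.

**(T)** [4, 5, 6] Every 2-connected graph with at least three edges is, in a unique way, the 2-sum of a tree of *skeletons* such that:

- each skeleton is a cycle or bond with at least three edges, or a simple 3-connected graph;
- no two cycles and no two bonds are adjacent.

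We call this tree the *Tutte tree*. Adjacent skeletons share one *virtual* edge, which the sum deletes. The skeletons containing a given vertex form a subtree. The graph is planar if and only if all its skeletons are, and every embedding of it arises by gluing embeddings of the skeletons.

**(W)** [7] A simple 3-connected planar graph has one embedding up to mirroring. Two distinct edges lie on at most one common face of it.

## 2. Diagrams

A *diagram* is an embedding of a connected graph with a *tick* on one side of each edge, taken up to mirroring. Flips carry ticks along. In particular, moving one tick is a flip, namely the reflection of one edge.

Let $d$ denote flip distance between diagrams. We write $P\approx Q$ if $d(P,Q)$ is at most an absolute constant. Whenever we chain an unbounded number of such relations, we count them. Arbitrary choices in a definition are fixed once and for all for each input.

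There are two ways to glue diagrams.

- **Sum.** Let $P,Q$ be 2-connected and share just one edge $f$ and its ends. Form $P\oplus Q$ by gluing along $f$ and deleting $f$, so that the two faces holding the ticks of $f$ merge. A tree of diagrams can be summed in any order.
- **Wedge.** Let $P,Q$ share just one vertex $v$. A *port* at $v$ is a side of an edge at $v$, specified as its ticked or unticked side. Given a port in each diagram, form $P\vee Q$ by inserting $Q$ into a corner of $P$ at $v$ so that the two ports face each other. Wedging with a single vertex does nothing.

Both operations are symmetric in $P$ and $Q$.

**Lemma 1.**

(a) *$d(P\oplus Q,P'\oplus Q)\le d(P,P')$. The same holds for wedges with fixed ports.*

(b) *Changing the ports of a wedge costs $O(1)$ flips.*

(c) *Restricting two diagrams to a connected subgraph does not increase their distance.*

*Proof.* For (a), regard $Q$ as part of the edge $f$, or of the edge of $P$ that carries the port. Every flip of $P$ is then a flip of the glued diagram. For (b), slide $Q$ to the new port of $P$ and reflect it if necessary; then exchange the roles of $P$ and $Q$. For (c), restrict each flip. ∎

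We use Lemma 1 throughout, usually without mention.

## 3. Strips

A *link* is a planar graph with two distinguished edges, its *gates*, that is one of the following:

- a simple 3-connected graph;
- a bond with three edges;
- a cycle of length three or four in which every vertex lies on a gate.

A *strip* $K=L_1\cdots L_k$ is a 2-sum of links in which the second gate of $L_i$ is glued to the first gate of $L_{i+1}$, and no two cycles or two bonds are consecutive. Its gates are the two unused ones.

Define a diagram $\kappa(K)$ in two steps.

1. **Embed.** In each link, tick the two gates in a common face if there is one. By (W), this can be done in only one way up to mirroring. Otherwise the link is 3-connected, and we tick its gates by the rule in step 2. Sum the links and keep only the resulting embedding.
2. **Tick.** For an edge $uv$ with $u<v$, let $up$ and $uq$ be the edges just before and after it around $u$. If $p\ne q$, tick $uv$ on the side of the smaller of $p,q$. Otherwise tick it arbitrarily.

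For a single 3-connected link, $\kappa$ does not depend on the gates.

**Lemma 2.** *If a strip $K$ is the concatenation of strips $K'$ and $K''$, then $\kappa(K)\approx\kappa(K')\oplus\kappa(K'')$. Reading a strip backwards changes $\kappa$ by $O(1)$ flips.*

*Proof.* Every strip has the following two properties.

*A vertex of degree two lies on a gate.* The quantity $\deg(u)-2$ is the sum of the same quantities over the links containing $u$. If it is zero, these links are all cycles, so there is only one. Then $u$ lies on a gate of that link which is shared with no other link.

*No two non-gate edges are parallel.* They would lie in links $L_i,L_j$ with $i<j$. All gates between these links would have the same two ends, making both $L_i$ and $L_{i+1}$ bonds.

Call an edge *marginal* if it is a gate or is next to a gate in a rotation. A strip has at most ten marginal edges. By the two properties, $p\ne q$ in step 2 for all other edges. Since step 1 is symmetric, this proves the second assertion.

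For the first, move the tick of the common gate in $\kappa(K')$ if necessary, so that the two sides have the same underlying embedding. A non-marginal edge of $K'$ or $K''$ keeps its rotation neighbours in $K$, so it keeps its tick. Only $O(1)$ ticks remain to be moved. ∎

**Lemma 3.** *Let $K$ be planar and let $K+r$ be simple and 3-connected, where $r=st$. Choose edges $a$ at $s$ and $b$ at $t$ in $K$.*

(a) *$K$ is a strip $L_1\cdots L_k$ with gates $a,b$. Its end links are not bonds, $s$ lies only in $L_1$, and $t$ lies only in $L_k$.*

(b) *If $K+r$ is planar and $a,r,b$ lie on one face, then $\kappa(K+r)-r\approx\kappa(K)$.*

*Proof.* (a) The graph $K$ is simple and 2-connected. Each virtual edge of its Tutte tree therefore has, on each side, a vertex other than its ends. Since $K+r$ is 3-connected, $s$ and $t$ are such vertices on opposite sides. So the tree is a path from the skeleton containing $a$ to the one containing $b$, and neither $s$ nor $t$ lies on a virtual edge.

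A bond on this path has at most one non-virtual edge, so it is internal and has exactly three edges. A vertex of a cycle that lies on no virtual edge has degree two in $K$. It is therefore $s$ or $t$, and lies on $a$ or $b$. Thus all the skeletons are links.

(b) By (T), the embedding of $K$ inherited from $K+r$ is a sum of embeddings of the links. It has a face containing $a$ and $b$. That face is merged from one face of each link, containing both gates of the link. So this embedding is the one in step 1. All edges except the four next to $r$ get the same ticks in both diagrams. ∎

## 4. Two-terminal networks

A *network* $A$ is a graph with an unordered pair of distinct *poles*, such that adding a *closing edge* $r$ between them gives a 2-connected graph $A^+$. Its other vertices are *inner* and have positive weights, with total $w(A)$.

If $A$ is not a single edge, its *skeleton* is the skeleton of $A^+$ containing $r$. We call $A$ *series*, *parallel* or *rigid* according as this is a cycle, a bond or 3-connected. Each skeleton edge other than $r$ stands for a smaller network, a *child* of $A$. A child of a series network is not series, and a child of a parallel network is not parallel.

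Order the children by decreasing weight, breaking ties by least edge label. The first is *heavy* and the others are *light*. For a descendant $Y$ of $A$, let $\ell(A,Y)$ count the steps to light children on the way from $A$ to $Y$. Each such step at least halves the weight, so

$$\ell(A,Y)\le\log_2\frac{w(A)}{w(Y)}\qquad\text{if } w(Y)>0 .$$

For the rest of this section, $A^+$ is planar.

**The strip from $A$ to a proper descendant $Y$.** Each step of the descent passes through a skeleton, from its closing edge to the edge of a child. Take these two edges as gates and shorten the skeleton to a link:

- in a cycle, replace each nonempty path between the gates by one edge;
- in a bond, replace all non-gate edges by one edge.

These links form a strip $K(A,Y)$. Each of its non-gate edges stands for a network properly contained in $A$.

**Composing diagrams.** Draw diagrams $P,Q$ of closed networks with the poles left and right, the closing edge arching above, and its tick underneath it. Erase the closing edges, place the networks side by side with a common pole, and close the result in the same way. This defines $P\cdot Q$. Stacking $P$ above $Q$ with both poles in common defines $P\parallel Q$.

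Both operations are associative. They are sums with a fixed ticked cycle or bond, so Lemma 1 applies to them. In the cycle, all ticks lie in one face.

**The recursion.** We define diagrams $\varphi(A)$ and $\psi(A)$ of $A^+$. If some edges of a diagram $P$ stand for networks, let $P[\varphi]$ be the sum of $P$ with the $\varphi$-diagrams of these networks. Put

$$C(A,Y)=\kappa(K(A,Y))[\varphi],$$

where the two gates are left in place.

If $A$ is a single edge, $\varphi(A)=\psi(A)$ is the 2-cycle with both ticks in one face. This is an identity for $\oplus$. Otherwise, follow heavy children down to a single edge $h$ and set

$$\psi(A)=C(A,h)\oplus\varphi(h),$$

$$\varphi(A)=\begin{cases}
\varphi(A_1)\cdots\varphi(A_k)&\text{if $A$ is series, with children $A_1,\dots,A_k$ along the cycle},\\
\psi(X)\parallel\varphi(A\setminus X)&\text{if $A$ is parallel, with heavy child $X$},\\
\psi(A)&\text{if $A$ is rigid}.
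\end{cases}$$

Here $A\setminus X$ is the union of the other children. The definition is an induction on the number of edges. By associativity, any two networks joined in series satisfy

$$\varphi(A'A'')=\varphi(A')\cdot\varphi(A''). \tag{1}$$

**Lemma 4.** *For every proper descendant $Y$ of $A$,*

$$d\big(\varphi(A),\,C(A,Y)\oplus\varphi(Y)\big)=O(1+\ell(A,Y)).$$

*Proof.* If $X$ lies strictly between $A$ and $Y$ in the descent, Lemma 2 gives

$$C(A,Y)\approx C(A,X)\oplus C(X,Y). \tag{2}$$

Hence, if a proper descendant $X$ is reached from $A$ by heavy steps only,

$$\psi(A)\approx C(A,X)\oplus\psi(X). \tag{3}$$

If $X$ is a child of a series or parallel network $A$, then $K(A,X)$ has at most four edges. Moving their ticks gives, for any diagram $P$ of $X^+$,

$$C(A,X)\oplus P\approx
\begin{cases}\varphi(A')\cdot P\cdot\varphi(A'')&\text{if $A=A'XA''$ is series},\\
P\parallel\varphi(A\setminus X)&\text{if $A$ is parallel},\end{cases} \tag{4}$$

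with empty factors omitted.

*Step 1: $\varphi(A)\approx\psi(A)$ for every $A$.* Single edges and rigid networks give equality. For parallel $A$, apply (3) and (4) to the heavy child. For series $A$, they give $\psi(A)\approx\varphi(A')\cdot\psi(X)\cdot\varphi(A'')$. The heavy child $X$ is not series, so $\psi(X)\approx\varphi(X)$ by the earlier cases, and (1) finishes the argument. No induction is involved, so the constant is absolute.

*Step 2: heavy descents cost $O(1)$.* If $X$ is reached by heavy steps only, then (3) and Step 1 give

$$\varphi(A)\approx C(A,X)\oplus\varphi(X). \tag{5}$$

*Step 3: (5) also holds for every child $X$.* For series $A$, use (1) and (4).

For parallel $A$, with children $A_1,\dots,A_k$ in the order by decreasing weight, the definition unfolds to

$$\varphi(A)=\psi(A_1)\parallel\dots\parallel\psi(A_{k-1})\parallel\varphi(A_k).$$

Slide $X$ to the top. Then use Step 1 to replace $\psi$ by $\varphi$ on $X$, or on $A_{k-1}$ if $X=A_k$. This gives

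$$\varphi(A)\approx\varphi(X)\parallel\varphi(A\setminus X), \tag{6}$$

and (4) applies.

For rigid $A$ with skeleton $L$, the right side of (5) is $\kappa(L)[\varphi]$, whichever child $X$ is chosen. Step 2 for the heavy child gives what we need:

$$\varphi(A)\approx\kappa(L)[\varphi]. \tag{7}$$

*Step 4.* Cut the descent from $A$ to $Y$ into at most $2\ell(A,Y)+1$ segments, each a heavy descent or one light step. Apply (5) to each segment and join the segments by (2). ∎

## 5. Blocks

Let $B$ be a planar block, that is, a single edge or a 2-connected planar graph. Give its vertices positive weights, and regard it as a network with poles $s\ne t$. It is not series. We define a diagram $\beta(B;s,t)$ of $B$, together with a port at each pole.

- If $B^+$ is planar, put $\beta(B;s,t)=\varphi(B)-r$. The ports are the sides that faced the tick of $r$.
- Otherwise $B$ is rigid. Indeed, for each child $X$ the graph $X^+$ is a minor of $B$, so the skeleton $K+r$ must be the nonplanar part. The graph $K$ is also a minor of $B$. Make it a strip by Lemma 3(a), and put $\beta(B;s,t)=\kappa(K)[\varphi]$, substituting on all edges. Choose the ports arbitrarily.

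This definition is symmetric in $s,t$ and does not use their weights.

**Lemma 5.** *Let $W$ be the total weight of $B$. If $t,t'\ne s$ both have weight at least $m>0$, then*

$$d\big(\beta(B;s,t),\beta(B;s,t')\big)=O\big(1+\log(W/m)\big).$$

*Proof.* Assume $t\ne t'$, so that $B$ has at least three vertices. Let $T$ be the Tutte tree of $B$. Call two diagrams *close* if their distance is $O(1+\log(W/m))$.

Each skeleton edge $a$, virtual or not, splits $B$ into two networks $X,\bar X$, its *sides*. Put

$$\Phi_a=\varphi(X)\oplus\varphi(\bar X).$$

For distinct skeleton edges $a,b$, let $X$ and $Y$ be their respective sides that have no edge in common. The strips $K(\bar X,Y)$ and $K(\bar Y,X)$ are reverses of each other. Comparing both $\Phi_a$ and $\Phi_b$ with $\varphi(X)\oplus C(\bar X,Y)\oplus\varphi(Y)$ by Lemmas 2 and 4, we get

$$d(\Phi_a,\Phi_b)=O\big(1+\ell(\bar X,Y)+\ell(\bar Y,X)\big). \tag{8}$$

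In particular, $\Phi_a\approx\Phi_b$ when $a,b$ lie in one skeleton $\mu$. Write $\Phi_\mu$ for any one of these diagrams.

**Claim.** *$\beta=\beta(B;s,t)$ is close to $\Phi_\mu$ for some skeleton $\mu$ containing $s$ that is as near as possible in $T$ to the skeletons containing $t$.*

Suppose first that $B$ is parallel, and let $X$ be a child. By (6), $\beta\approx\varphi(X)\oplus\varphi(\bar X)$. If $X$ and $\bar X$ are both series, their skeletons merge into one cycle $\mu$ of $T$, and this diagram equals $\Phi_\mu$ by (1). Otherwise $X,\bar X$ are the sides of an edge of some skeleton $\mu$. In both cases $\mu$ contains $s$ and $t$, and $\beta\approx\Phi_\mu$.

Now suppose that $B$ is rigid, with skeleton $K+r$. For suitable gates,

$$\beta\approx\kappa(K)[\varphi].$$

This holds by (7) and Lemma 3(b) if $B^+$ is planar, and by definition otherwise. Write $K=L_1\cdots L_k$. By uniqueness in (T), the tree $T$ arises from this path by attaching the trees of the children of $B$, and merging adjacent cycles and adjacent bonds. Let $\mu$ be the skeleton arising from $L_1$. By Lemma 3(a), it is as near as possible to the skeletons containing $t$.

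If $k=1$, then $K$ is 3-connected, since it has at least four vertices and at most two of degree two. So $\mu=K$, and $\beta\approx\Phi_\mu$ by (7).

If $k\ge2$, let $X$ and $Y$ be the parts of $B$ represented by $L_1$ and $L_k$. For $k\ge3$, shortening undoes the merges, so $K(\bar X,Y)=L_2\cdots L_{k-1}$. Split off both end links by Lemma 2. Each is a cycle with at most four edges or is 3-connected, so (1) or (7) applies to it. This gives

$$\beta\approx\varphi(X)\oplus C(\bar X,Y)\oplus\varphi(Y),$$

where the middle term is omitted if $k=2$. As $t$ is inner in $Y$, we have $w(Y)\ge m$. By Lemma 4, $\beta$ is close to $\varphi(X)\oplus\varphi(\bar X)\approx\Phi_\mu$. This proves the claim.

Let $\mu,\mu'$ be the skeletons given by the claim for $t,t'$. It remains to show that $\Phi_\mu$ and $\Phi_{\mu'}$ are close. If the path between them in $T$ has at most five edges, then $\Phi_\mu\approx\Phi_{\mu'}$. Otherwise let $a$ be its third virtual edge and $b$ its third last. Then $\Phi_\mu\approx\Phi_a$ and $\Phi_{\mu'}\approx\Phi_b$. Every skeleton on the path contains $s$.

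We show that $t$ is inner in the side $X$ of $a$ that contains $\mu$. If $t\notin\mu$, this follows from the choice of $\mu$. If $t\in\mu$ and $t$ were an end of $a$, the first three virtual edges would all have ends $s,t$. The two skeletons between them would then be adjacent bonds, which is impossible.

So $w(X)\ge m$. Likewise the side of $b$ containing $\mu'$ has weight at least $m$. By (8), $\Phi_a$ and $\Phi_b$ are close. ∎

## 6. Connected graphs

Let $G$ be connected and planar, and write $|G|$ for its number of vertices.

For $s\ne t$, the *chain* from $s$ to $t$ is the union $N$ of the blocks $B_1,\dots,B_k$ traversed by an $s$–$t$ path. Its *joints* are $s=c_0,c_1,\dots,c_k=t$, where the path crosses $B_i$ from $c_{i-1}$ to $c_i$. The graph *hanging* at a vertex $v$ of $N$ is the component $G_v$ of $G-E(N)$ containing $v$. Give $v$ the weight $|G_v|$.

A *branch* at $s$ is a component of $G-s$ together with $s$ and its edges to that component. The *heavy chain* of a branch $H$ is found as follows. In the block of $H$ containing $s$, go to the vertex $v\ne s$ at which the largest graph hangs from that block. If that graph is just $v$, stop. Otherwise continue in its largest branch at $v$. Sizes count vertices, and ties are broken by labels. Call the last vertex $h(H)$.

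We define diagrams $\Theta(G;s,t)$ and $\theta(G,s)$ of $G$ by induction on the number of edges. The *default port* of a diagram at $v$ is the ticked side of its least edge at $v$.

- For $\Theta(G;s,t)$, first form
$$\beta(B_1;c_0,c_1)\vee\dots\vee\beta(B_k;c_{k-1},c_k) \tag{9}$$
using the ports of Section 5. Then wedge on $\theta(G_v,v)$ at each vertex $v$ of $N$, using default ports.
- For $\theta(G,s)$, take $\Theta(H;s,h(H))$ for each branch $H$ at $s$. Mirror it if necessary and cut its rotation at $s$, so that the clockwise list begins with the default port. Concatenate these lists in order of the branches' least edge labels. A single vertex has the trivial diagram.

Note that $\Theta(G;s,t)=\Theta(G;t,s)$. Put $\Theta(G;s,s)=\theta(G,s)$, and let

$$\Delta(G,s,t)=d\big(\theta(G,s),\Theta(G;s,t)\big).$$

**Lemma 6.** $\Delta(G,s,t)=O(\log|G|)$.

*Proof.* We begin with two facts.

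**(i)** *Let $v\ne s$ be a joint of the chain from $s$ to $t$, and let $G'$ hang at $v$ from the chain from $s$ to $v$. Then*

$$d\big(\Theta(G;s,t),\Theta(G;s,v)\big)\le\Delta(G',v,t)+O(1).$$

Assume $v\ne t$. Write $\Theta(G;s,t)=(P\vee Q)\vee Z$. Here $P$ and $Q$ are the parts of the chain before and after $v$, with everything hanging at their other vertices, and $Z$ is the part hanging at $v$. Moving $Z$ gives

$$\Theta(G;s,t)\approx P\vee(Q\vee Z)=P\vee\Theta(G';v,t).$$

Also $\Theta(G;s,v)=P\vee\theta(G',v)$, possibly with other ports. Now apply Lemma 1.

**(ii)** *If $v\ne s$ is a joint of the heavy chain of a branch $H$ at $s$, then $\Delta(G,s,v)=O(1)$.*

Let $h=h(H)$. Both $\theta(G,s)$ and $\Theta(G;s,h)$ are wedges of $\Theta(H;s,h)$ with the $\theta$-diagram of the union of the other branches. This settles the case $v=h$. For an earlier joint $v$, the rest of the chain is the heavy chain of a branch of $G'$ at $v$. So $\Delta(G',v,h)=O(1)$ by the case just settled, and (i) gives $\Theta(G;s,v)\approx\Theta(G;s,h)$.

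Now let $t\ne s$ lie in the branch $H$, and put $b=|H|-1$. Let $u\ne s$ be the vertex of the heavy chain of $H$ whose hanging graph contains $t$. Let $B$ be the first block of that chain containing $u$, crossed from $p$ to $v$. Let $G'$ hang at $u$ from the chain from $s$ to $u$.

The constructions of $\Theta(G;s,u)$ and $\Theta(G;s,v)$ differ only in using $\beta(B;p,u)$ or $\beta(B;p,v)$, with its port at $p$. Weight each vertex of $B$ by the size of its component in $G-E(B)$. The total weight is $|G|$, and $w(v)\ge w(u)=|G'|$. Applying (ii) at $v$, then Lemma 5, then (i) at $u$, we obtain an absolute constant $c$ such that

$$\Delta(G,s,t)\le c\Big(1+\log_2\frac{|G|}{|G'|}\Big)+\Delta(G',u,t). \tag{10}$$

If $t=u$, the last term is zero. Otherwise, the branch of $G'$ at $u$ containing $t$ has at most $b/2$ vertices besides $u$. Indeed, if $u\ne v$, then $2|G'|\le w(u)+w(v)\le b$. If $u=v$, the heavy chain continues into another branch of $G'$ that is at least as large.

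So iterating (10) ends after at most $1+\log_2|G|$ rounds. The logarithms telescope to at most $\log_2|G|$. ∎

## 7. Proof of the theorem

Embed each component $H$ of $G$ by $\theta(H,\rho)$, where $\rho$ is its least vertex. Forget the ticks and fix one of the two mirror images, depending only on $H$. This defines $\operatorname{can}(G)$.

Write $P\sim Q$ if $d(P,Q)=O(\log n)$. Lemma 6 and the symmetry of $\Theta$ give, for any vertices $\rho,s,t$ of a connected planar graph $H$ with at most $n$ vertices,

$$\theta(H,\rho)\sim\Theta(H;\rho,s)\sim\theta(H,s)\sim\Theta(H;s,t). \tag{11}$$

Let $e=st$ lie in the component $H$. The other components have the same embeddings in $\operatorname{can}(G)$ and $\operatorname{can}(G-e)$.

**Case 1: $e$ is a bridge.** The restrictions of $\Theta(H;s,t)$ to the two components $H_s,H_t$ of $H-e$ are $\theta(H_s,s)$ and $\theta(H_t,t)$. Apply (11) to $H$, $H_s$ and $H_t$, and use Lemma 1(c).

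**Case 2: $e$ lies in a 2-connected block $B$.** The chain from $s$ to $t$ is $B$ in $H$, and is $N=B-e$ in $H-e$. The hanging graphs, and hence the weights, are the same in both.

As a network with poles $s,t$, the block $B$ is parallel with child $e$, and $B^+$ is planar. By (6), $\varphi(B)\approx\varphi(e)\parallel\varphi(N)$. Therefore

$$\beta(B;s,t)-e\approx\varphi(N)-r.$$

The network $N$ is the series composition of its blocks $B_i$. Each $B_i^+$ is planar, being a minor of $B$. By (1) and the choice of ports in Section 5, $\varphi(N)-r$ is exactly the wedge (9). The hanging graphs use the same ports in $H$ and $H-e$, except possibly at $s$ and $t$. Hence

$$\Theta(H;s,t)-e\approx\Theta(H-e;s,t).$$

Apply (11) to $H$ and $H-e$, and use Lemma 1(c).

In both cases, $O(\log n)$ flips turn $\operatorname{can}(G)-e$ into $\operatorname{can}(G-e)$, up to mirroring at most two components. That takes at most two more flips. ∎
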